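# A short proof of the Bramson–Lebowitz theorems on two-type annihilating random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bramson and Lebowitz determined the macroscopic and microscopic structure of the reaction $A+B\to\emptyset$ on $\mathbb Z^d$ for $d\le 3$. We give a short proof of their theorems, including the uniform versions, without assuming any bound on the decay of the density. A variance identity and a pairing argument give one closed inequality for the density, which yields its exact asymptotics. Segregation of the two types then follows by comparing means.

## 1. Introduction

Particles of types $A$ and $B$ perform independent continuous-time simple random walks on $\mathbb Z^d$, jumping to each neighbour at rate $1/2$. When a particle lands on a site holding particles of the other type, it and one of them disappear. Let $\xi_t(x)$ be the number of $B$ particles minus the number of $A$ particles at $x$. The positive part $\xi_t^+(x)$ then counts the $B$ particles, and the negative part $\xi_t^-(x)$ counts the $A$ particles. Put $\rho(t)=\frac12\mathbb E|\xi_t(0)|$.

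**Standing assumptions.** We take $d\le3$. The variables $\xi_0(x)$ are i.i.d., with mean $0$, variance $\sigma^2>0$ and $\mathbb E|\xi_0(0)|^3<\infty$. Bramson and Lebowitz treat the case where $\xi_0(x)$ is the difference of two independent Poisson($\lambda$) variables, so that $\sigma^2=2\lambda$.

For a function $g$ on $\mathbb Z^d$ and a bounded set $D\subset\mathbb R^d$, write $g(D)=\sum_{x\in D\cap\mathbb Z^d}g(x)$. In $g^\pm(D)$, positive and negative parts are taken before summing. A *rectangle* is a bounded set $\prod_j(y_j,x_j]$. Let $N_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$, let $\Phi$ be white noise on $\mathbb R^d$, and set
$$
v_t(x)=\sum_{y\in\mathbb Z^d}N_t(x-y)\,\xi_0(y),\qquad G(t,x)=\sigma\int N_t(x-y)\,\Phi(dy).
$$
We use the continuous version of $G$. Finally, suppressing the scale $T$ from the notation, put
$$
\nu_t^\pm(D)=T^{-d/4}\,\xi^\pm_{Tt}(\sqrt T D).
$$

**Theorem.**

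**(a) Density.** As $t\to\infty$, $\;t^{d/4}\rho(t)=\kappa+O(t^{-1/32})$, where $\kappa=\sigma(2\pi)^{-1/2}(4\pi)^{-d/4}$.

**(b) Macroscopic limit.** For every $t>0$ and every rectangle $D$, as $T\to\infty$,
$$
\big(\nu_t^-(D),\nu_t^+(D)\big)\Rightarrow\Big(\int_DG(t,x)^-dx,\ \int_DG(t,x)^+dx\Big).
$$

**(c) Microscopic limit.** As $t\to\infty$, the pair of random measures $\big(\xi_t^-(t^{1/4}\,\cdot),\ \xi_t^+(t^{1/4}\,\cdot)\big)$ converges in law for the vague topology. To sample the limit, draw a centred normal variable $\gamma$ of variance $\sigma^2(4\pi)^{-d/2}$, and then take homogeneous Poisson processes on $\mathbb R^d$ with intensities $\gamma^-$ and $\gamma^+$.

**(d) Uniform approximation.** Fix $M>1$. For all large $T$, with probability at least $1-T^{-1/300}$, the inequality
$$
|\xi_t^\pm(D)-v_t^\pm(D)|<T^{d/4-1/300}
$$
holds for both signs, all $t\in[T/M,MT]$ and all rectangles $D\subset\sqrt T\,[-M/2,M/2]^d$.

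**(e) Uniform limit.** Fix $M>1$. For each $T$ one can couple $\xi$ and $\Phi$ so that, for both signs,
$$
\sup_{t,D}\Big|\nu_t^\pm(D)-\int_DG(t,x)^\pm dx\Big|\to0\quad\text{in probability as }T\to\infty.
$$
The supremum is over $t\in[1/M,M]$ and rectangles $D\subset[-M/2,M/2]^d$.

### Previous results

The decay $t^{-d/4}$ was predicted in [OZ, TW], and the constant $\kappa$ in [TW]. Bramson and Lebowitz proved $\rho(t)\asymp t^{-d/4}$ in [BL91]. For Poisson initial data, parts (b) and (c) are the two main results of [BL01], its Theorems 1 and 2. Part (d), with $1/9000$ in place of $1/300$, is its Theorem 3. Part (e) is its Theorem 4, and (a) without a rate is its formula (1.8).

The proof in [BL01] takes about sixty pages. It also imports the density bounds and an annihilation lemma from [BL91]. I know of no other proof. Later work such as [CRS, JJLS, BP] is directed at unequal jump rates.

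### What is new

The contribution is the proof, which rests on two observations.

1. The variance of the difference between $\xi_t$ and the solution of the heat equation is an explicit linear functional of $\rho$. This leads to the single inequality (10), which gives both the order of $\rho$ and its exact constant. It replaces the density bounds of [BL91] and the large deviation estimates of [BL01, §§3–5].

2. The paper [BL01] derives the constant from segregation at selected times. We go in the opposite direction. Up to a small error, the local density of each type dominates the corresponding part of the heat solution. By (a) the two have almost the same mean, so they are close in $L^1$ at every large time. This one estimate gives both (b) and (c).

The general initial law, the rate in (a) and the better exponent in (d) require no extra work.

Several ingredients have precedents. That local coexistence forces annihilation is the idea of [BL91, Lemma 4.6] and [BL01, §6]; we prove the version we need as Lemma 2. Switching off the reaction for a final stretch of time follows [Ar] and [BL01, §9]. The decomposition of the signed field into heat flow plus a martingale is used for a related model in [BQ]. A Jensen lower bound combined with a self-bounding martingale estimate is used for the parking model in [BP].

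## 2. Set-up and standard facts

Constants $c,C>0$ may change from line to line. They depend only on $d$ and the law of $\xi_0(0)$, and in §§6–7 also on $M$ and the test functions. Norms, convolutions and the inner product $\langle\cdot,\cdot\rangle$ are on $\mathbb Z^d$ unless stated otherwise.

**The process.** We use the usual labelled construction, which is well defined and translation covariant [CRS, §2, Lemma 1]. Particle $i$ has a sign $\varepsilon_i$ ($+1$ for type $B$, $-1$ for type $A$), an independent uniform rank used to break ties, and its own random walk path $X_i$, defined for all times. It is alive at time $t$ if $t<\tau_i$, where $\tau_i$ is its annihilation time. Let $\mathcal F_t$ be generated by $\xi_0$, the ranks, and the paths up to time $t$. Each $\tau_i$ is a stopping time.

Let $s\le t$. The expected number of particles with $X_i(s)=x$, $X_i(t)=y$ and $\tau_i>t$ depends only on $y-x$. Its sum over $y$ therefore equals its sum over $x$, which is $2\rho(t)$. Hence
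$$
\mathbb E\,\#\{i:X_i(s)=x,\ s<\tau_i\le t\}=2\big(\rho(s)-\rho(t)\big).\tag{1}
$$
In particular, $\rho$ is nonincreasing and bounded.

**Local limit theorem.** Let $p_t$ be the transition function of the walk. Its Fourier transform is $e^{-t\psi}$, where $\psi(\theta)=\sum_j(1-\cos\theta_j)$. For $t\ge1$,
$$
\|p_t-N_t\|_\infty\le Ct^{-d/2-1},\qquad \|p_t\|_\infty\le Ct^{-d/2},\qquad\|p_t-N_t\|_2\le Ct^{-d/4-1/2}.\tag{2}
$$
The first bound is the local central limit theorem [LL, §2.1]. The other two follow from it, using $\|g\|_2^2\le\|g\|_1\|g\|_\infty$.

**Central limit theorem.** Let $Z$ be standard normal and let $F$ be $1$-Lipschitz. For independent centred variables $U_j$ with total variance $b^2$, the $L^1$ Berry–Esseen theorem [Go] states that
$$
\Big|\mathbb EF\Big(\sum_j U_j\Big)-\mathbb EF(bZ)\Big|\le b^{-2}\sum_j\mathbb E|U_j|^3.
$$
This passes to infinite sums by $L^2$ convergence. So for $g\in\ell^2(\mathbb Z^d)$,
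$$
\big|\mathbb EF(\langle\xi_0,g\rangle)-\mathbb EF(\sigma\|g\|_2Z)\big|\le C\|g\|_\infty.\tag{3}
$$

Let $u_t=p_t*\xi_0$ be the solution of the discrete heat equation, and put $\mu(t)=\mathbb Eu_t^+(0)=\mathbb Eu_t^-(0)$. Take $g=p_t$ and $F(z)=z^+$ in (3). Since $\|p_t\|_2^2=p_{2t}(0)$, the bounds (2) give
$$
t^{d/4}\mu(t)=\kappa+O(t^{-1/4}).\tag{4}
$$

## 3. Two lemmas

Define
$$
S(t)=\sup_{0\le s\le t}s^{d/4}\rho(s),
$$
which is finite for each $t$.

**Lemma 1 (noise).** For $t>0$ we have $\mathbb E[\xi_t(x)\mid\mathcal F_0]=u_t(x)$. Moreover, for every probability mass function $f$ on $\mathbb Z^d$,
$$
\mathbb E\langle\xi_t-u_t,f\rangle^2\le C\,S(t)\,t^{-d/4}\big(\|f\|_2^2+t^{-d/2}\big).
$$

*Proof.* For $0\le s\le t$, put $g_s=p_{t-s}*f$ and $Y_i(s)=g_s(X_i(s))-g_0(X_i(0))$. Given $\mathcal F_0$, each $Y_i$ is a bounded martingale of finite variation. Its predictable quadratic variation grows at rate $\Gamma_s(X_i(s))$, where
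$$
\Gamma_s(x)=\tfrac12\sum_{y\sim x}\big(g_s(y)-g_s(x)\big)^2.
$$
No two walks jump simultaneously, so the stopped martingales $Y_i(\cdot\wedge\tau_i)$ are orthogonal.

Consider the sum $\sum_i\varepsilon_i\,g_{t\wedge\tau_i}(X_i(t\wedge\tau_i))$. It converges absolutely, since by optional stopping the same sum without signs has mean $2\rho(0)$. Two particles that annihilate each other have opposite signs and stop at the same place and time, so their terms cancel. The survivors contribute $\langle\xi_t,f\rangle$. Subtracting $\sum_i\varepsilon_ig_0(X_i(0))=\langle u_t,f\rangle$ gives
$$
\langle\xi_t-u_t,f\rangle=\sum_i\varepsilon_iY_i(t\wedge\tau_i).
$$
Taking $f$ to be a point mass proves the first claim.

Each site holds on average $2\rho(s)$ living particles at time $s$. Orthogonality therefore gives
$$
\mathbb E\langle\xi_t-u_t,f\rangle^2=2\int_0^t\rho(s)\sum_x\Gamma_s(x)\,ds=2\int_0^t\rho(s)\,w(t-s)\,ds,\tag{5}
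$$
where, by Parseval's identity,
$$
w(s)=\int_{[-\pi,\pi]^d}2\psi\,e^{-2s\psi}\,|\hat f|^2\,\frac{d\theta}{(2\pi)^d}.
$$
Integrating in $s$ gives $\int_0^\infty w=\|f\|_2^2$. Also $w(s)\le Cs^{-d/2-1}$, because $|\hat f|\le1$ and $\psi(\theta)\asymp|\theta|^2$. Splitting the integral in (5) at $t/2$, we bound (5) by
$$
2\rho(t/2)\|f\|_2^2+Ct^{-d/2-1}\int_0^{t/2}\rho(s)\,ds.
$$
Now use $\rho(s)\le S(t)s^{-d/4}$ and $d<4$. ∎

In particular $\mathbb E\xi_t(x)=0$, so the two types have the same density. By Jensen's inequality given $\mathcal F_0$,
$$
\mathbb E\xi_t^\pm(x)=\rho(t)\ge\mu(t).\tag{6}
$$

**Lemma 2 (pairing).** Let $Q$ be a cube of $r^d$ sites, with $r$ sufficiently large. For all $t\ge0$,
$$
\mathbb E\min\{\xi_t^+(Q),\xi_t^-(Q)\}\le C\,r\,|Q|\,\big(\rho(t)-\rho(t+r^2)\big).
$$

*Proof.* Take two independent walks started in $Q$, with initial difference $z$. Let $\alpha$ be the probability that they meet within time $r^2$. Their difference has transition function $p_{2s}$. By (2) and the strong Markov property at the first meeting,
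$$
c\,r^{2-d}\le\int_0^{r^2}p_{2s}(z)\,ds\le\alpha\int_0^{r^2}p_{2s}(0)\,ds\le C\alpha\,r^{3-d}.
$$
The last step holds because the integral is $O(r)$, $O(\log r)$ and $O(1)$ for $d=1,2,3$ respectively. Thus $\alpha\ge c/r$.

At time $t$, use an $\mathcal F_t$-measurable rule to form $\min\{\xi_t^+(Q),\xi_t^-(Q)\}$ disjoint pairs of living particles of opposite types in $Q$. Given $\mathcal F_t$, the two paths of each pair meet by time $t+r^2$ with probability at least $c/r$. If they meet, then at least one member of the pair is dead by that time, whatever the other particles do. On the other hand, by (1), the expected number of particles alive in $Q$ at time $t$ and dead by time $t+r^2$ is $2|Q|(\rho(t)-\rho(t+r^2))$. ∎

## 4. The density: proof of (a)

For large $t$, put
$$
\delta=\tfrac1{32},\qquad h=t^{1-\delta},\qquad r=\lceil t^{5/16}\rceil,
$$
and let $Q$ be a cube of $r^d$ sites. The point of this choice is that $t^{1/4}\ll r\ll t^{1/3}$. For large $t$ we have $h\le t/2$ and
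$$
r^3/h\le Ct^{-\delta},\qquad r^{-d}\le t^{-d/4-2\delta},\qquad\|p_h\|_2^2\le t^{-d/4-2\delta}.\tag{7}
$$
So if $s\in[t-h,t]$, and $f$ is either uniform on $Q$ or a translate of $p_h$, then Lemma 1 gives
$$
\mathbb E|\langle\xi_s-u_s,f\rangle|\le C\,S(t)^{1/2}\,t^{-d/4-\delta}.\tag{8}
$$

For every configuration,
$$
\xi_s^+(Q)-\min\{\xi_s^+(Q),\xi_s^-(Q)\}=\big(\xi_s(Q)\big)^+\le u_s^+(Q)+|\xi_s(Q)-u_s(Q)|.
$$
Take expectations, divide by $|Q|$, and apply Lemma 2 and (8). For $s\in[t-h,t]$ this gives
$$
\rho(t)\le\rho(s)\le\mu(s)+Cr\big(\rho(s)-\rho(s+r^2)\big)+C\,S(t)^{1/2}t^{-d/4-\delta}.\tag{9}
$$
Now average over $s\in[t-h,t]$. By (4), $\mu(s)=t^{-d/4}(\kappa+O(t^{-\delta}))$ on this interval. The middle term telescopes:
$$
\int_{t-h}^t\big(\rho(s)-\rho(s+r^2)\big)\,ds\le\int_{t-h}^{t-h+r^2}\rho(s)\,ds\le r^2\rho(t/2)\le Cr^2S(t)\,t^{-d/4}.
$$
Using (7) and $S^{1/2}\le1+S$, we obtain for all large $t$
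$$
\boxed{\,t^{d/4}\rho(t)\le\kappa+Ct^{-\delta}\big(1+S(t)\big).\,}\tag{10}
$$

Choose $t_0$ so that, for $t\ge t_0$, inequality (10) holds and $Ct^{-\delta}\le\frac12$. Taking suprema gives
$$
S(t)\le S(t_0)+\kappa+\tfrac12\big(1+S(t)\big).
$$
Since $S(t)$ is finite, it follows that $S$ is bounded. Then (10) is the upper bound in (a). The lower bound follows from (4) and (6). ∎

## 5. From the density to segregation

Let $t$ be large, keep $h=t^{1-\delta}$, and put $s=t-h$. We switch off the reaction at time $s$, and define
$$
\zeta_\pm(x)=\#\{i:\varepsilon_i=\pm1,\ \tau_i>s,\ X_i(t)=x\},\qquad a_\pm=p_h*\xi_s^\pm.
$$
Given $\mathcal F_s$, the positions $X_i(t)$ are independent, and $\mathbb E[\zeta_\pm(x)\mid\mathcal F_s]=a_\pm(x)$.

**Proposition 3.** For all large $t$, all $x\in\mathbb Z^d$ and all finite $D\subset\mathbb Z^d$,
$$
\mathbb E|\zeta_\pm(x)-\xi_t^\pm(x)|\le Ct^{-d/4-\delta},\tag{11}
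$$
$$
\mathbb E|a_\pm(x)-v_t^\pm(x)|\le Ct^{-d/4-\delta},\tag{12}
$$
$$
\mathbb E|\xi_t^\pm(D)-v_t^\pm(D)|\le C|D|\,t^{-d/4-\delta}+C\big(|D|\,t^{-d/4}\big)^{1/2}.\tag{13}
$$

*Proof.* By (a) and (4), each of $\rho(s)$, $\rho(t)$ and $\mu(t)$ equals $\kappa t^{-d/4}+O(t^{-d/4-\delta})$. Since $\zeta_\pm\ge\xi_t^\pm$, the left side of (11) equals $\rho(s)-\rho(t)$. This proves (11).

For (12), put
$$
R=a_+(x)-a_-(x)-u_t(x)=\big(p_h*(\xi_s-u_s)\big)(x).
$$
By (8) and the boundedness of $S$, we have $\mathbb E|R|\le Ct^{-d/4-\delta}$. Since $a_+$ and $a_-$ are nonnegative,
$$
a_\pm(x)\ge\big(a_+(x)-a_-(x)\big)^\pm\ge u_t^\pm(x)-|R|.
$$
Any number $z\ge-|R|$ satisfies $|z|\le z+2|R|$. Therefore
$$
\mathbb E|a_\pm(x)-u_t^\pm(x)|\le\rho(s)-\mu(t)+2\mathbb E|R|\le Ct^{-d/4-\delta}.
$$
We may replace $u_t$ by $v_t$, because $\mathbb E|u_t(x)-v_t(x)|\le\sigma\|p_t-N_t\|_2\le Ct^{-d/4-1/2}$. This proves (12).

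Given $\mathcal F_s$, the count $\zeta_\pm(D)$ is a sum of independent Bernoulli variables. Its conditional variance is thus at most its conditional mean $a_\pm(D)$, and so $\mathbb E|\zeta_\pm(D)-a_\pm(D)|\le(|D|\rho(s))^{1/2}$. Adding (11) and (12), summed over $D$, gives (13). ∎

## 6. The two limit theorems

Fix $M>1$ and let $K=[1/M,M]\times[-M,M]^d$. For $T\ge1$ and $(t,x)\in K$, put
$$
V_T(t,x)=T^{d/4}\,v_{Tt}(\sqrt T x)=T^{-d/4}\sum_y\xi_0(y)\,N_t\big(x-y/\sqrt T\big).
$$
Let $L_T=\|V_T\|_{C^1(K)}$. The next lemma involves only the initial data.

**Lemma 4.** We have $\mathbb EL_T\le C$, and $V_T\Rightarrow G$ in $C(K)$ as $T\to\infty$.

*Proof.* Each derivative of $N_t(x-z)$ in $(t,x)$ of order at most $4$ is bounded on $K$ by $Ce^{-|z|}$. So the series may almost surely be differentiated termwise, and for $|\beta|\le4$,
$$
\mathbb E\big(\partial^\beta V_T(t,x)\big)^2\le CT^{-d/2}\sum_ye^{-2|y|/\sqrt T}\le C.
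$$
Since $K$ is a box of dimension at most $4$, Sobolev's inequality gives $L_T^2\le C\sum_{|\beta|\le4}\int_K(\partial^\beta V_T)^2$. Thus $\mathbb EL_T^2\le C$, and the family $(V_T)$ is tight by the Arzelà–Ascoli theorem.

Any fixed linear combination of values of $V_T$ has the form $\langle\xi_0,g\rangle$ with $\|g\|_\infty=O(T^{-d/4})$. Its variance is a Riemann sum converging to the variance of the same combination of values of $G$. So (3) gives convergence of the finite-dimensional distributions. ∎

For $t\in[1/M,M]$ and a rectangle $D\subset[-M,M]^d$, put
$$
m_t^\pm(D)=T^{-d/4}\,v_{Tt}^\pm(\sqrt TD)=T^{-d/2}\sum_{x\in D\cap T^{-1/2}\mathbb Z^d}V_T(t,x)^\pm.
$$
This is a Riemann sum of mesh $T^{-1/2}$ for a function whose supremum and Lipschitz constant are at most $CL_T$. Hence, uniformly in $t$ and $D$,
$$
\Big|m_t^\pm(D)-\int_DV_T(t,x)^\pm dx\Big|\le CL_T\,T^{-1/2}.\tag{14}
$$

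**Proof of (b).** Choose $M$ with $\{t\}\times D\subset K$. By (13),
$$
\mathbb E|\nu_t^\pm(D)-m_t^\pm(D)|\le C\big(T^{-\delta}+T^{-d/8}\big)\to0.
$$
Now apply (14), Lemma 4 and the continuous mapping theorem. ∎

**Proof of (c).** Let $f_+,f_-\ge0$ be continuous functions on $\mathbb R^d$ with compact support, and put $J_\pm=\int(1-e^{-f_\pm})\,dx$. Convergence of all such Laplace functionals implies convergence in law of random measures [Ka, Chapter 16]. So it suffices to prove that
$$
\mathbb E\exp\Big(-\sum_\pm\sum_xf_\pm(t^{-1/4}x)\,\xi_t^\pm(x)\Big)\to\mathbb E\exp\big(-\gamma^+J_+-\gamma^-J_-\big).\tag{15}
$$

Let $\phi_\pm(x)=1-\exp(-f_\pm(t^{-1/4}x))$. These functions vanish outside a set $D=\{x\in\mathbb Z^d:|x|\le Ct^{1/4}\}$, which has $O(t^{d/4})$ sites. By (11), with probability $1-O(t^{-\delta})$ we have $\xi_t^\pm=\zeta_\pm$ on $D$. Conditioning on $\mathcal F_s$, we see that the left side of (15) equals
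$$
\mathbb E\prod_{i:\tau_i>s}(1-q_i)+o(1),\qquad\text{where } q_i=(p_h*\phi_{\varepsilon_i})(X_i(s)).
$$
By (2), $0\le q_i\le Ct^{d/4}h^{-d/2}$, and this bound tends to $0$. The sum
$$
\Sigma=\sum_{i:\tau_i>s}q_i=\langle a_+,\phi_+\rangle+\langle a_-,\phi_-\rangle
$$
has mean at most $2|D|\rho(s)\le C$. Since $|\prod(1-q_i)-e^{-\Sigma}|\le\sum q_i^2$, the left side of (15) equals $\mathbb Ee^{-\Sigma}+o(1)$.

Use Lemma 4 with $T=t$ and $M=2$. For $x\in D$, the value $t^{d/4}v_t(x)=V_t(1,x/\sqrt t)$ is within $CL_t\,t^{-1/4}$ of $V_t(1,0)$. So (12) gives
$$
\mathbb E\big|t^{d/4}a_\pm(x)-V_t(1,0)^\pm\big|\le Ct^{-\delta}\qquad(x\in D).
$$
Also $t^{-d/4}\sum_x\phi_\pm(x)\to J_\pm$. Hence
$$
\Sigma-V_t(1,0)^+J_+-V_t(1,0)^-J_-\to0\quad\text{in }L^1.
$$
Finally, $V_t(1,0)\Rightarrow G(1,0)$, which is centred normal with variance $\sigma^2\int N_1^2=\sigma^2(4\pi)^{-d/2}$. This proves (15). ∎

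## 7. The uniform statements

We apply (13) on a grid, and interpolate using the fact that particles are never created. Throughout this section, time is rescaled by $T$ and space by $\sqrt T$. Distances are in the supremum norm.

**Proof of (d).** Fix a sign and drop it from the notation. Put $\eta=T^{-\delta/4}=T^{-1/128}$. Divide $[1/M,M]$ into $O(\eta^{-3})$ intervals $[t_k,t_{k+1}]$ of length at most $\eta^3$. Tile $\mathbb R^d$ by the *cells* $\eta(z+(0,1]^d)$, $z\in\mathbb Z^d$.

*Step 1: the error on the grid.* Let
$$
\mathcal E=\sum_k\ \sum_{\text{cells }Q\subset[-M,M]^d}|\nu_{t_k}(Q)-m_{t_k}(Q)|.
$$
By (13), each term has mean at most $C(\eta^dT^{-\delta}+\eta^{d/2}T^{-d/8})\le C\eta^dT^{-\delta}$. There are $O(\eta^{-3-d})$ terms, so $\mathbb E\mathcal E\le C\eta^{-3}T^{-\delta}=C\eta$.

*Step 2: no path moves far.* Call a rescaled path *fast* if, for some $k$, its range over $[t_k,t_{k+1}]$ meets $[-M,M]^d$ and has diameter greater than $\eta$. Let $W$ be the maximal displacement of one rescaled walk in time $\eta^3$. Since $\eta^3T\ge1$, Doob's inequality gives $\mathbb EW^n\le C_n\eta^{3n/2}$ for every $n$.

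At any time, each site carries on average $2\rho(0)$ paths, counting those of dead particles. On the interval in question, a fast path has $W>\eta/2$ and starts within distance $W$ of $[-M,M]^d$. So the expected number of fast paths is at most
$$
C\eta^{-3}T^{d/2}\,\mathbb E\big[(M+W)^d(2W/\eta)^n\big]\le C_n\,T^{d/2}\eta^{n/2-3}.
$$
Fixing $n$ large, we find that with probability at least $1-C\eta$ no path is fast.

*Step 3: interpolation.* Let $D\subset[-M/2,M/2]^d$ be a rectangle. Let $D^{\rm out}$ be the union of the cells within distance $\eta$ of $D$. Let $D^{\rm in}$ be the union of the cells at distance greater than $\eta$ from $D^c$. For large $T$ these are rectangles in $[-M,M]^d$, with $D^{\rm in}$ possibly empty. The volume of $D^{\rm out}\setminus D^{\rm in}$ is at most $C\eta$.

Suppose that no path is fast, and let $t\in[t_k,t_{k+1}]$. A particle alive in $D$ at time $t$ was alive in $D^{\rm out}$ at time $t_k$. A particle alive in $D^{\rm in}$ at time $t_{k+1}$ was alive in $D$ at time $t$. Therefore
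$$
m_{t_{k+1}}(D^{\rm in})-\mathcal E\le\nu_{t_{k+1}}(D^{\rm in})\le\nu_t(D)\le\nu_{t_k}(D^{\rm out})\le m_{t_k}(D^{\rm out})+\mathcal E.
$$
By (14) and the definition of $L_T$, both $m_{t_{k+1}}(D^{\rm in})$ and $m_{t_k}(D^{\rm out})$ are within $CL_T\eta$ of $m_t(D)$. So, when no path is fast,
$$
\sup_{t,D}|\nu_t(D)-m_t(D)|\le\mathcal E+CL_T\eta.
$$
The right side has mean at most $C\eta$. By Step 2 and Markov's inequality, for large $T$,
$$
\mathbb P\Big(\sup_{t,D}|\nu_t(D)-m_t(D)|\ge T^{-1/300}\Big)\le CT^{1/300-1/128}\le\tfrac12T^{-1/300}.
$$
Summing over the two signs and undoing the scaling gives (d). ∎

**Proof of (e).** By (d), (14) and the bound $\mathbb EL_T\le C$,
$$
\sup_{t,D}\Big|\nu_t^\pm(D)-\int_DV_T(t,x)^\pm dx\Big|\to0\quad\text{in probability}.
$$
On a Polish space, convergence in law can be realized by couplings under which the distance tends to zero in probability (Strassen's theorem [Du, §11.6]). By Lemma 4 we can therefore couple $V_T$ and $G|_K$ so that $\sup_K|V_T-G|\to0$ in probability. Extend this to a coupling of $\xi$ and $\Phi$ by sampling them from their conditional laws given $V_T$ and $G|_K$ respectively. Since $z\mapsto z^\pm$ is $1$-Lipschitz, (e) follows. ∎
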